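\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exple}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title[Toric reflection groups as complex reflection groups]{Which toric reflection groups are complex reflection groups?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

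\begin{abstract}
The toric reflection group $W(k,n,m)$ is the quotient of the group of the $(n,m)$-torus knot by the $k$-th powers of the meridians. Gobet asked which of these groups have a faithful representation sending meridians to complex reflections. We show that an infinite one can have such a representation only if $k$ divides $nm$, and that for $5\leq n<m$ this condition is sufficient, with at most finitely many exceptions. For $n=2$ and $n=3$ we give the full answer. The representations have dimension at most six and discrete image, and are Heisenberg extensions of hypergeometric representations. To construct them, we show that cocompact triangle groups give rise to discrete, projectively faithful hypergeometric groups in every rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Coxeter group is defined by a presentation, and a theorem of Tits shows that it is a group of matrices generated by reflections. Several families of presentations have been proposed to play a similar role for complex reflection groups, among them Coxeter's truncated braid groups~\cite{Cox} and the $J$-groups of Achar and Aubert~\cite{AA}. Their finite members are complex reflection groups. In this paper we study the analogue of Tits' theorem for the infinite members of one such family.

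Let $k,n,m\geq 2$, with $n<m$ coprime. The \emph{toric reflection group} $W(k,n,m)$, introduced by Gobet~\cite{Gob}, has generators $x_1,\dots,x_n$ and relations
\[
x_i^k=1,\qquad x_1x_2\cdots x_m=x_ix_{i+1}\cdots x_{i+m-1}\qquad(1\leq i\leq n),
\]
with indices modulo $n$. Without the relations $x_i^k=1$ this is the group of the $(n,m)$-torus knot, generated by meridians. The family contains $G_4,G_8,G_{12},G_{16},G_{20},G_{22}$ and the truncations $W(k,2,3)$ of the $3$-strand braid group. It has been enlarged by Haladjian~\cite{Hal1,Hal2}.

By a \emph{reflection} of a finite-dimensional complex vector space we mean an automorphism of finite order whose fixed space is a hyperplane. A \emph{reflection representation} of $W(k,n,m)$ is one in which the $x_i$ act as reflections. We say that $W(k,n,m)$ \emph{is a complex reflection group} if it has a faithful reflection representation.

Achar and Aubert's construction gives a two-dimensional reflection representation of every toric reflection group. Gobet observed that it is not faithful for $W(6,2,3)$. He asked whether it is ever faithful for an infinite group, and which toric reflection groups are complex reflection groups~\cite[Question 2.21]{Gob}. The torus knot groups themselves do have faithful Burau-like representations~\cite{Gob2}. The first question has a negative answer, for a classical reason (Lemma~\ref{center}). Our main result concerns the second one.

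\begin{theorem}[Toric reflection groups as complex reflection groups]\label{main}
Suppose that $W=W(k,n,m)$ is infinite.
\begin{enumerate}
\item If $W$ is a complex reflection group, then $k$ divides $nm$.
\item For all but finitely many triples with $n\geq5$ and $k\mid nm$, the group $W$ is a complex reflection group.
\item If $n=2$, then $W$ is a complex reflection group if and only if $(k,m)=(6,3)$.
\item If $n=3$, then $W$ is a complex reflection group if and only if $m/k$ is an odd integer greater than $1$.
\item If $n=4$ and $k$ is odd, then $W$ is not a complex reflection group. It is one for all but finitely many triples with $n=4$, $k\mid 4m$ and $k\equiv2\pmod 4$.
\end{enumerate}
In each of the positive cases, the faithful representation can be chosen of dimension at most $6$, with entries in $\Z[e^{2\pi i/nm}]$, with discrete image, and preserving a nondegenerate Hermitian form.
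\end{theorem}

For instance, $W(2,3,10)$ and $W(35,5,7)$ are reflection subgroups of $\GL_4(\C)$, whereas $W(2,3,7)$ and the truncated braid groups $W(k,2,3)$, $k\geq7$, are not complex reflection groups in any dimension. The classification is incomplete in two respects. The finite sets of possible exceptions come from a compactness argument and are not determined, and we do not settle the case $n=4$, $4\mid k$.

The quotient of $W$ by its center is the triangle group $T$ with periods $k,n,m$. We call the triple \emph{hyperbolic} if $\frac1k+\frac1n+\frac1m<1$. The group $W$ is infinite exactly for the hyperbolic triples and for $(6,2,3)$. By a theorem of Levelt, an irreducible reflection representation of $T$ is the monodromy representation of a hypergeometric equation. It is determined by a set $A$ of $n$-th roots of unity and a set $B$ of $m$-th roots of unity, and we denote it by $\rho_{A,B}$. The first ingredient of Theorem~\ref{main} is the following criterion, which has no exceptions.

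\begin{theorem}[Reduction to hypergeometric groups]\label{criterion}
Let $(k,n,m)$ be hyperbolic. Then $W(k,n,m)$ is a complex reflection group if and only if $T$ has a faithful representation $\rho_{A,B}$ with $1\notin A\cup B$. If $d$ is the least dimension of such a representation, then the least dimension of a faithful reflection representation of $W(k,n,m)$ is $d+2$.
\end{theorem}

The two additional dimensions produce a Heisenberg group, whose center receives the center of $W$. This use of a Heisenberg group is familiar from Gersten's proof that lattices in the universal cover of $\mathrm{SL}_2(\R)$ are linear.

One then has to find faithful hypergeometric representations. They are rigid, so there is no parameter to choose generically, and twisting the Fuchsian representation by characters does not give enough of them. The second ingredient is a construction in arbitrary rank, which needs no condition on $k$.

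\begin{theorem}[Discrete reflection representations in every rank]\label{ranks}
For each $d\geq3$ there is $M(d)$ such that, if $n\geq d$ and $m\geq M(d)$, then for every $k\geq 2$ the group $W(k,n,m)$ has an irreducible reflection representation of dimension $d$, defined over a ring of cyclotomic integers, whose image is discrete and whose kernel is a finite index subgroup of the center. The induced map $T\to\PGL_d(\C)$ is injective and Anosov.
\end{theorem}

We start from the Fuchsian representation and add to $A$ and $B$ pairs of eigenvalues that nearly cancel. The result is close to a reducible representation, and the difficulty is to make the estimates uniform as the periods tend to infinity. Deformations of reducible Fuchsian representations were studied by Barbot~\cite{Bar}, and our stability statement is in the spirit of the Dehn filling theorems of Schwartz~\cite{Sch} and Weisman~\cite{Wei}. We prove it directly. For other faithfulness results on hypergeometric groups, obtained by ping-pong, see~\cite{BT,FF}, and for discrete representations of triangle groups in $\mathrm{PU}(2,1)$, see~\cite{BG}.

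\medskip

Section~\ref{sec:red} recalls what we need about toric reflection groups and hypergeometric groups, and proves Theorem~\ref{criterion}. Section~\ref{sec:disc} contains the construction of discrete representations and the proof of Theorem~\ref{ranks}. Theorem~\ref{main} is deduced in Section~\ref{sec:class}.

\section{Reflection representations and hypergeometric groups}\label{sec:red}

We write $\e(\theta)=e^{2\pi i\theta}$, and $\mu_n$ for the group of $n$-th roots of unity.

\subsection{Toric reflection groups and triangle groups}\label{sub:tri}

Let
\[
G=\langle\, s,t,u\mid s^k=t^n=u^m=1,\ stu=tus=ust\,\rangle .
\]
The element $z=stu$ is central, and $T=G/\langle z\rangle$ is the triangle group. We keep the letters $s,t,u$ for their images in $T$. By~\cite[Theorems 2.12 and 3.3]{Gob}, the map $x_i\mapsto t^{i-1}st^{1-i}$ identifies $W=W(k,n,m)$ with the normal closure of $s$ in $G$, and there is an exact sequence
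\[
1\longrightarrow\langle c\rangle\longrightarrow W\longrightarrow T\longrightarrow1,\qquad c=z^{nm},\qquad \langle c\rangle=Z(W).
\]
The $x_i$ are conjugate in $W$, so a representation of $W$ is a reflection representation as soon as $s=x_1$ acts as a reflection.

Suppose that the triple is hyperbolic. Then $T$ acts faithfully on the hyperbolic plane, with $s,t,u$ rotating about the vertices of a triangle $\Delta$ with angles $\pi/k,\pi/n,\pi/m$. Being a cocompact Fuchsian group, $T$ has no nontrivial normal subgroup that is finite or nilpotent. The rotations lift to elements $\tilde s,\tilde t,\tilde u$ of the universal cover $\widetilde{\mathrm{SL}}_2(\R)$ such that
\[
\tilde s^k=\tilde t^n=\tilde u^m=\tilde s\tilde t\tilde u=h,
\]
where $h$ generates the infinite cyclic center~\cite[\S3]{Mil}. Their images $\varphi(s),\varphi(t),\varphi(u)$ in $\mathrm{SL}_2(\R)$ have traces $2\cos\frac\pi k$, $2\cos\frac\pi n$, $2\cos\frac\pi m$ and product $-1$. For any other $g\in T$, we let $\varphi(g)$ be either of its two lifts to $\mathrm{SL}_2(\R)$.

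The next lemma is a standard fact about Seifert fibrations.

\begin{lemma}\label{center}
If $(k,n,m)$ is hyperbolic, then $c$ has infinite order.
\end{lemma}

\begin{proof}
Send $s,t,u$ to $(\tilde s,-\frac1k)$, $(\tilde t,-\frac1n)$, $(\tilde u,-\frac1m)$ in $(\widetilde{\mathrm{SL}}_2(\R)\times\R)/\langle(h,-1)\rangle$. This defines a homomorphism on $G$. The factor $\R$ embeds in the quotient, and $z$ is sent to its nonzero element $1-\frac1k-\frac1n-\frac1m$.
\end{proof}

Achar and Aubert's representation sends $z$ to a scalar of finite order. Together with Gobet's observation on $W(6,2,3)$, the lemma shows that it is not faithful on any infinite toric reflection group.

\subsection{Hypergeometric representations}

We use the following results of Levelt and of Beukers and Heckman.

\begin{theorem}[{\cite[Proposition 3.3, Theorems 3.5 and 4.3]{BH}}]\label{levelt}
Let $P,Q\in\GL_d(\C)$ be such that $Q-P$ has rank one. They generate an irreducible group if and only if they have no common eigenvalue. In that case they are simultaneously conjugate to the companion matrices of their characteristic polynomials. If moreover all their eigenvalues have modulus $1$, they preserve a nondegenerate Hermitian form.
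\end{theorem}

\begin{definition}
A \emph{datum} of rank $d$ is a triple $(A,B,\gamma)$, where $\gamma$ is a root of unity and $A\subseteq\mu_n$, $B\subseteq\gamma\mu_m$ are disjoint sets of cardinality $d$, such that
\[
\zeta=\prod_{\beta\in B}\beta\Big/\prod_{\alpha\in A}\alpha
\]
has order $k$. The datum is \emph{special} if $\gamma=1$ and $1\notin A\cup B$.
\end{definition}

Given a datum, let $P$ and $Q$ be the companion matrices of $\prod_{A}(X-\alpha)$ and $\prod_B(X-\beta)$. Then $P^n=1$, $Q^m=\gamma^m$, and $QP^{-1}$ is a reflection with determinant $\zeta$. Hence
\[
\rho(s)=QP^{-1},\qquad\rho(t)=P,\qquad\rho(u)=\gamma Q^{-1}
\]
defines an irreducible representation of $G$ with $\rho(z)=\gamma$. It stays irreducible on $W$, because $G=W\langle z\rangle$. When $\gamma=1$ it is a representation of $T$, which we denote by $\rho_{A,B}$.

Conversely, by Theorem~\ref{levelt}, every irreducible representation of $T$ sending $s$ to a reflection of order $k$ is isomorphic to some $\rho_{A,B}$. Here one uses that a companion matrix of finite order has distinct eigenvalues.

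\begin{exple}\label{fuchs}
Let the triple be hyperbolic and let $|\xi|=1$. Put
\begin{equation}\label{model}
\eta_0=-\xi\,\e(\tfrac1{2k}),\qquad P_0=\xi\varphi(t),\qquad Q_0=\eta_0\varphi(u)^{-1}.
\end{equation}
Then $Q_0P_0^{-1}=\e(\frac1{2k})\varphi(s)$ is a reflection with determinant $\e(\frac1k)$. The eigenvalues of $P_0$ and $Q_0$ are $\xi\e(\pm\frac1{2n})$ and $\eta_0\e(\pm\frac1{2m})$. If $\xi^n=\eta_0^m=-1$, they form a datum $(A,B,1)$ of rank two. The representation $\rho_{A,B}$ is then projectively equivalent to $\varphi$, so it is faithful and discrete.
\end{exple}

\begin{lemma}\label{h1}
Let $L$ be the space of $\rho_{A,B}$. If $1\in A\cup B$, then $H^1(W,L)$ and $H^1(W,L^*)$ vanish.
\end{lemma}

\begin{proof}
The dual of $L$ corresponds to $(A^{-1},B^{-1})$, so it is enough to treat $L$. If $f$ is a cocycle on $W$, then $f(cg)=f(gc)$ shows that $f(c)$ is an invariant vector. Thus $f(c)=0$, and $f$ is a cocycle on $T$. By the presentation of $T$, such cocycles form the kernel of the map
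\[
\im(s-1)\oplus\im(t-1)\oplus\im(u-1)\longrightarrow L,\qquad (v_1,v_2,v_3)\longmapsto v_1+sv_2+stv_3 .
\]
The image contains $\im(s-1)+\im(t-1)$, which is a nonzero submodule, so the map is onto. As $t$ or $u$ has a nonzero fixed vector, the source has dimension at most $2d$. So the space of cocycles has dimension at most $d$, which is the dimension of the space of coboundaries.
\end{proof}

\subsection{Heisenberg extensions}

We now show that a special datum allows one to detect the center.

\begin{prop}\label{heis}
Let $(A,B,1)$ be a special datum of rank $d$. There is a block upper triangular representation $\hat\rho\colon G\to\GL_{d+2}(\C)$, with diagonal blocks $1,\rho_{A,B},1$, such that $\hat\rho(s)$ is a reflection and $\hat\rho(z)$ is unipotent and nontrivial. The group $\hat\rho(W)$ has entries in $\Z[\e(\frac1{nm})]$ and preserves a nondegenerate Hermitian form. If $\rho_{A,B}$ is faithful on $T$, then $\hat\rho$ is faithful, and if in addition $\rho_{A,B}$ has discrete image, so does $\hat\rho$.
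\end{prop}

\begin{proof}
Write $QP^{-1}=1+v\psi$, with $v$ a column and $\psi$ a row over $\Z[\e(\frac1{nm})]$. This is possible since $P$ and $Q$ differ in a single column. Put
\[
\hat\rho(s)=\begin{pmatrix}1&\psi&1\\0&1+v\psi&v\\0&0&1\end{pmatrix},\qquad
\hat\rho(t)=\begin{pmatrix}1&0&0\\0&P&0\\0&0&1\end{pmatrix}.
\]
The matrix $\hat\rho(s)-1$ has rank one and $\det\hat\rho(s)=\zeta$, so $\hat\rho(s)$ is a reflection of order $k$. Since $Q-1$ is invertible, a block unitriangular matrix conjugates
\[
\hat\rho(s)\hat\rho(t)=\begin{pmatrix}1&\psi P&1\\0&Q&v\\0&0&1\end{pmatrix}
\quad\text{to}\quad
\begin{pmatrix}1&0&\lambda\\0&Q&0\\0&0&1\end{pmatrix},
\]
where $\lambda=1-\psi P(Q-1)^{-1}v$. From $P-1=(Q-1)-v\psi P$ we get
\[
\lambda=\det(P-1)/\det(Q-1)\neq0 .
\]
Let $Z$ be the identity matrix with $\lambda$ added in the upper right corner. It commutes with all the matrices above, and $\hat\rho(u)=(\hat\rho(s)\hat\rho(t))^{-1}Z$ satisfies $\hat\rho(u)^m=1$. We obtain a representation of $G$ with $\hat\rho(z)=Z$. It is faithful and discrete on $\langle z\rangle$, and the last assertion follows by looking at the middle block.

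The group $\hat\rho(W)$ lies in the group generated by $\hat\rho(s)$ and $\hat\rho(t)$, which gives the assertion on entries. Let $\langle\,,\rangle$ be an invariant form on $\C^d$ as in Theorem~\ref{levelt}, linear in the first variable. Then $\psi=a\langle\,\cdot\,,v\rangle$ for some $a\ne0$. Extend the form by making the first and last basis vectors $e_0,e_\infty$ isotropic and orthogonal to $\C^d$, with $\langle e_\infty,e_0\rangle=1/a$. It is preserved by $\hat\rho(t)$, and $\hat\rho(s)=1+a\langle\,\cdot\,,w\rangle w$ with $w=v+e_0$. Such a map is unitary if and only if $a+\bar a+|a|^2\langle w,w\rangle=0$. This holds because $\langle w,w\rangle=\langle v,v\rangle$ and $1+v\psi$ is unitary.
\end{proof}

\begin{exple}\label{euclid}
For $(k,n,m)=(6,2,3)$, take $A=\{-1\}$ and $B=\{\e(-\frac13)\}$. The lower right $2\times2$ block of $\hat\rho$ is the affine action on $\C$ given by $s\colon w\mapsto\e(\frac16)w+1$ and $t\colon w\mapsto-w$. This is the usual faithful and discrete action of the Euclidean triangle group $T$. Hence $\hat\rho$ embeds $W(6,2,3)$ in $\GL_3(\C)$ as a discrete reflection group.
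\end{exple}

\begin{proof}[Proof of Theorem~\ref{criterion}]
One direction is Proposition~\ref{heis}. Conversely, let $V$ be a faithful reflection representation of $W$. As $s$ is diagonalizable with a single eigenvalue different from $1$, it acts nontrivially on exactly one composition factor $L$ of $V$. The other factors are trivial, because the conjugates of $s$ generate $W$. Note also that $W$, being generated by elements of finite order, acts trivially on any module whose composition factors are all trivial.

The element $c$ acts on $L$ by a scalar, which is a root of unity since the determinant has finite image on $W$. If $V$ were the direct sum of $L$ and a trivial module, then $c$ would act with finite order, contrary to Lemma~\ref{center}. So this is not the case. Decomposing $V$ into generalized eigenspaces of $c$, we conclude that the scalar is $1$. Thus $L=\rho_{A,B}$ for some $A$ and $B$.

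Suppose that $1\in A\cup B$. Choose submodules $V_1\subset V_2\subseteq V$ with $V_2/V_1\cong L$. By Lemma~\ref{h1}, extensions between $L$ and a trivial module split, in either order. So $V_2\cong V_1\oplus L$. Then $V/L$ is trivial and $V\cong L\oplus V/L$, which has been excluded. Hence $1\notin A\cup B$.

The kernel of $W\to\GL(L)$ acts faithfully by unipotent triangular matrices on $V$, so it is nilpotent. Its image in $T$ is therefore trivial, and $\rho_{A,B}$ is faithful.

Finally, $N=c-1$ is a nonzero nilpotent endomorphism of the module $V$. Each quotient $\ker N^{j+1}/\ker N^j$ embeds in $\ker N$, so every simple module occurring in $V$ occurs in $\ker N$. In particular $L$ does, and so the nonzero module $V/\ker N$ is trivial. The trivial module then occurs in both $V/\ker N$ and $\ker N$, whence $\dim V\geq\dim L+2$.
\end{proof}

\section{Discrete hypergeometric representations}\label{sec:disc}

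Throughout this section the triple is hyperbolic. We write $\sigma_1\geq\sigma_2\geq\cdots$ for the singular values of a matrix and $\|\cdot\|=\sigma_1$. A homomorphism $\rho\colon T\to\PGL_d(\C)$ is called \emph{Anosov} if the ratio $\sigma_1/\sigma_2$ of $\rho(g)$ grows at least exponentially with the word length of $g$. By~\cite{KLP,BPS} this agrees with the usual notion of a projective Anosov representation, but we only use the definition. It clearly implies that the image is discrete.

\subsection{Decomposing elements of triangle groups}

We place $\Delta$ in the upper half-plane with its incenter $o$ at the point $i$, and put
\[
|g|=\|\varphi(g)\|=\exp\big(\tfrac12\operatorname{dist}(o,go)\big)\qquad(g\in T).
\]
All the triangles that occur belong to one compact family $\mathcal F$, namely the triangles with incenter $o$ whose angles lie in $[0,\frac\pi2]$ and have sum at most $\frac{41}{42}\pi$. Ideal vertices are allowed. On $\mathcal F$ the inradius is bounded away from $0$ and is at most $\frac12\log3$. Since $t$ is a product of reflections in two sides, $|t^{\pm1}|\leq3$.

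The matrices $\varphi(s),\varphi(t),\varphi(u)$ depend continuously on the triangle in $\mathcal F$, the matrix attached to an ideal vertex being unipotent and nontrivial. No two of them have a common eigenvector in $\C^2$.

A \emph{syllable} is a power of $s$, $t$ or $u$. A \emph{letter} is an element $t^igt^j$, where $g$ is a syllable and $i,j\in\{-1,0,1\}$.

\begin{lemma}\label{letters}
There are a constant $\kappa\in(0,1)$ and positive integers $C(R)$, $R\geq1$, all independent of the triple, such that every element of $T$ is a product of letters $\ell_1\cdots\ell_p$ with the following properties.
\begin{enumerate}
\item If $a\leq b<b'$, then $|\ell_a\cdots\ell_{b'}|\geq\kappa\,|\ell_a\cdots\ell_b|\,|\ell_{b+1}\cdots\ell_{b'}|$.
\item Every product $g'$ of at least $C(R)$ consecutive letters satisfies $|g'|\geq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tile the plane by reflected copies of $\Delta$. Given $g\in T$, take a geodesic segment that avoids all vertices and joins $o$ to a point of $g\Delta$ very close to $go$. It passes through distinct tiles $\Delta_0=\Delta,\Delta_1,\dots,\Delta_N=g\Delta$. For $0<i<N$ it crosses two sides of $\Delta_i$, and we call their common vertex the \emph{pivot} of $\Delta_i$.

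Suppose that $\Delta_i$ and $\Delta_{i+1}$ have different pivots $v$ and $w$. Their common side is $[v,w]$. Let $y$ and $y'$ be their third vertices, so that the segment enters $\Delta_i$ through $[v,y]$ and leaves $\Delta_{i+1}$ through $[w,y']$. The two tiles are mirror images, so their incircles touch $[v,w]$ at the same point $o'$. By compactness of $\mathcal F$, both angles between $[o',y]$ and $[v,w]$ are at least some absolute constant $\theta_0>0$. The entry and exit points therefore subtend an angle at least $\theta_0$ at $o'$. So the part of the segment between them passes within a bounded distance of $o'$.

Call a tile \emph{marked} if it contains a point of the segment at distance at most $D$ from its incenter. By what precedes, there is an absolute constant $D$ such that, whenever the pivot changes, one of the two tiles involved is marked. The tiles $\Delta_0$ and $\Delta_N$ are marked. The tiles between two consecutive marked tiles all have the same pivot, so consecutive marked tiles share a vertex.

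Let $\Delta'$ be the mirror image of $\Delta$ in the side joining the fixed points of $t$ and $u$. The $j$-th marked tile is $g_j\Delta$ or $g_j\Delta'$ for a unique $g_j\in T$, with $g_0=1$ and $g_p=g$. Every vertex of $\Delta'$ is the image of a vertex of $\Delta$ under $1$ or $t^{\pm1}$. The vertices of $\Delta$ lie in different orbits and have stabilizers $\langle s\rangle,\langle t\rangle,\langle u\rangle$. Hence $\ell_j=g_{j-1}^{-1}g_j$ is a letter.

The points $g_jo$ are within $D+2$ of points that lie in order on a geodesic. This gives (1) with $\kappa=e^{-3(D+2)}$. If $|\ell_a\cdots\ell_b|<R$, then the corresponding marked tiles have their incircles in a disc whose radius depends only on $R$. These incircles have disjoint interiors and radius bounded below, so their number is bounded. This gives (2).
\end{proof}

\subsection{A uniform stability criterion}

The last step of the next proof is a simple case of the avalanche principle of Goldstein and Schlag~\cite{GS}.

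\begin{prop}\label{stable}
There is an absolute constant $\varepsilon>0$ with the following property. Let $d\geq2$ and let $\rho\colon T\to\PGL_d(\C)$ be a homomorphism. Suppose that for every syllable $g$, some matrix representing $\rho(g)$ is within $\varepsilon$ of a matrix of the form
\begin{equation}\label{shape}
|g|^{-1}\big(\pm\varphi(g)\oplus U\big),\qquad U\text{ unitary of size }d-2 .
\end{equation}
Then $\rho$ is injective and Anosov.
\end{prop}

\begin{proof}
Put $R=128/\kappa^2$ and $C=C(R)$. Decompose $g\in T$ as in Lemma~\ref{letters}. There are finitely many letters, so for all but finitely many $g$ the decomposition has at least $C$ of them. We may then group consecutive letters into blocks, $g=b_1\cdots b_J$, each made of between $C$ and $2C$ letters. The number $J$ grows at least linearly with the word length of $g$.

A block $b$ is a product of at most $6C$ syllables $g_i$. Since $|t^{\pm1}|\leq3$, Lemma~\ref{letters}(1) gives $|b|\geq(\kappa/81)^{2C}\prod|g_i|$. The matrices~\eqref{shape} have norm $1$. Multiplying the representatives of the $\rho(g_i)$ and rescaling by $\prod|g_i|/|b|$, we find a representative of $\rho(b)$ within
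\[
(81/\kappa)^{2C}\big((1+\varepsilon)^{6C}-1\big)
\]
of a matrix $|b|^{-1}(\pm\varphi(b)\oplus U)$. Choose $\varepsilon$ so that this quantity is at most $1/R$.

As $|b_j|\geq R$, the matrix $\pm\varphi(b_j)/|b_j|$ is within $R^{-2}$ of a matrix $v_jw_j^*$, where $v_j,w_j$ are unit vectors in $\C^2\subseteq\C^d$. Thus $\rho(b_j)$ has a representative
\[
M_j=v_jw_j^*+E_j,\qquad\|E_j\|\leq2/R=\kappa^2/64 .
\]
Moreover, Lemma~\ref{letters}(1) gives $|w_j^*v_{j+1}|\geq\kappa-2R^{-2}\geq\kappa/2$.

If $\|y\|\leq\kappa/4$, these two estimates show that $M_j(v_{j+1}+y)=a(v_j+y')$, with $|a|\geq\kappa/4$ and $\|y'\|\leq\kappa/4$. Starting from $M_Jw_J=v_J+E_Jw_J$, we deduce that $M=M_1\cdots M_J$ satisfies $\sigma_1(M)\geq(\kappa/4)^J$. On the other hand $\sigma_1\sigma_2$ is the norm on the second exterior power, so it is submultiplicative, and $\sigma_1(M_j)\sigma_2(M_j)\leq\kappa^2/32$. Hence
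\[
\frac{\sigma_1(M)}{\sigma_2(M)}\geq\frac{(\kappa^2/16)^J}{(\kappa^2/32)^J}=2^J .
\]
So $\rho$ is Anosov. Its kernel is a finite normal subgroup of $T$, and is therefore trivial.
\end{proof}

\subsection{Nearly cancelling eigenvalues}

In the next statement all objects other than $d$ depend on the term of a sequence. We omit the index, and limits are taken along the sequence.

\begin{prop}\label{construct}
Fix $d\geq3$. Consider a sequence of hyperbolic triples with $m\to\infty$, together with sets $A=\{\alpha_1,\dots,\alpha_d\}\subseteq\mu_n$ and roots of unity $\gamma$, such that
\begin{enumerate}[(a)]
\item $\alpha_2=\alpha_1\e(\frac1n)$,
\item the distances $|\alpha_i-\alpha_j|$ with $i<j$ and $j\geq3$ are bounded away from $0$,
\item $\e(\frac1k)\,\alpha_1\cdots\alpha_d\in\gamma^d\mu_m$.
\end{enumerate}
Then for infinitely many terms there is a datum $(A,B,\gamma)$ with $1\notin B$ whose projective representation $T\to\PGL_d(\C)$ is injective and Anosov.
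\end{prop}

\begin{proof}
Put $\xi=\alpha_1\e(\frac1{2n})$ and define $\eta_0,P_0,Q_0$ by~\eqref{model}. Write $Q_0-P_0=v_0\psi_0$, with $v_0$ a unit column vector. Passing to a subsequence, we may assume that the triangle, $\xi$, $\eta_0$, the $\alpha_j$, $v_0$ and $\psi_0$ all converge. Let $\eta_\infty=\lim\eta_0$. As $m\to\infty$, we have $Q_0\to\eta_\infty+N$, with $N$ nilpotent and nonzero.

The limits of $P_0$ and $Q_0$ differ by a matrix of rank one and act irreducibly. By Theorem~\ref{levelt}, $\eta_\infty$ is not the limit of $\alpha_1$ or of $\alpha_2$. By (b), at most one other $\alpha_j$ tends to $\eta_\infty$. If there is one, we number it $\alpha_3$ and say that we are in the \emph{singular case}.

\medskip
\noindent\textbf{Choice of $B$.} For real numbers $\delta_3,\dots,\delta_d$, put
\[
\eta=\eta_0\,\e\Big(-\frac12\sum_{j\geq3}\delta_j\Big),\qquad
\beta_1=\eta\,\e(-\tfrac1{2m}),\qquad\beta_2=\eta\,\e(\tfrac1{2m}),
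\]
and $\beta_j=\alpha_j\e(\delta_j)$ for $j\geq3$. Then $\prod\beta_j/\prod\alpha_j=\e(\frac1k)$. For $j\geq3$, the values of $\delta_j$ for which $\beta_j\in\gamma\mu_m$ form an arithmetic progression with difference $1/m$, and we only use these values. By (c) we then have $(\eta/\gamma)^m=\pm1$, and $\beta_1,\beta_2\in\gamma\mu_m$ exactly when the sign is negative. Adding $1/m$ to $\delta_3$ changes this sign.

For $j>3$ choose $0<\delta_j\leq2/m$ with $\beta_j\neq1$. For large $m$, five out of any ten consecutive values of $\delta_3$ give the negative sign, and at most three of these five make one of $\beta_1,\beta_2,\beta_3$ equal to $1$. We choose one of the others, within $10/m$ of $m^{-1/2}$, or within $10/m$ of $(m^{-1}+|\eta_0-\alpha_3|)^{1/2}$ in the singular case. Writing $\delta=\delta_3$, we have $\delta\to0$ and $m\delta\to\infty$. In the singular case we also have
\begin{equation}\label{cluster}
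\beta_1,\beta_2=\alpha_3\,\e\big(-\tfrac\delta2+o(\delta)\big),\qquad\beta_3=\alpha_3\,\e(\delta).
\end{equation}
In both cases the $2d$ numbers $\alpha_j,\beta_j$ are eventually distinct. So $B=\{\beta_1,\dots,\beta_d\}$ gives a datum $(A,B,\gamma)$ with $1\notin B$.

\medskip
\noindent\textbf{Choice of basis.} Let $p$ and $q$ be the monic polynomials with sets of roots $A$ and $B$, and let $p_0,q_0$ be the characteristic polynomials of $P_0,Q_0$. Consider the partial fraction expansion
\[
1-\frac{q(X)}{p(X)}=\frac{F(X)}{p_0(X)}+\sum_{j\geq3}\frac{a_j^2}{X-\alpha_j},\qquad\deg F\leq1,\qquad a_j^2=-\frac{q(\alpha_j)}{p'(\alpha_j)} .
\]
By (b), the denominators remain pairwise coprime in the limit, where $q/p$ and $q_0/p_0$ coincide. Hence $a_j\to0$ and $F-(p_0-q_0)\to0$.

For a square matrix $M$, a column $v$ and a row $\psi$, one has
\begin{equation}\label{det}
\frac{\det(X-M-v\psi)}{\det(X-M)}=1-\psi(X-M)^{-1}v .
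\end{equation}
By irreducibility $v_0$ is not an eigenvector of $P_0$, and this also holds in the limit. So the map $\psi'\mapsto p_0(X)\,\psi'(X-P_0)^{-1}v_0$ is an isomorphism from rows to polynomials of degree at most $1$, with bounded inverse. By~\eqref{det} it sends $\psi_0$ to $p_0-q_0$. The row $\psi'$ that is sent to $F$ therefore satisfies $\psi'-\psi_0\to0$. Put
\[
\begin{gathered}
\Lambda=\operatorname{diag}(\alpha_3,\dots,\alpha_d),\qquad v=v_0\oplus(a_3,\dots,a_d)^{\mathsf T},\qquad\psi=\psi'\oplus(a_3,\dots,a_d),\\
P=P_0\oplus\Lambda,\qquad Q=P+v\psi .
\end{gathered}
\]
By~\eqref{det}, $Q$ has characteristic polynomial $q$. By Theorem~\ref{levelt}, the pair $(P,Q)$ gives the representation of our datum in some basis. Moreover
\begin{equation}\label{conv}
Q-(Q_0\oplus\Lambda)\longrightarrow0 .
\end{equation}
It remains to check that the hypothesis of Proposition~\ref{stable} eventually holds.

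\medskip
\noindent\textbf{Powers of $t$ and $s$.} For $t^r$ it holds with no error, since $P=\xi\varphi(t)\oplus\Lambda$. The reflections $S=QP^{-1}$ and $S_0=Q_0P_0^{-1}$ have the same determinant $\zeta=\e(\frac1k)$. With $[r]=(\zeta^r-1)/(\zeta-1)$, we have $S^r=1+[r](S-1)$ and $S_0^r=1+[r](S_0-1)$. As $\|S_0-1\|$ is bounded away from $0$ and $\|S_0^r\|=|s^r|\geq1$, we get $[r]=O(|s^r|)$. So by~\eqref{conv},
\[
S^r-(S_0^r\oplus1)=[r]\big(S-(S_0\oplus1)\big)=o(|s^r|),
\]
uniformly in $r$. This is what we need.

\medskip
\noindent\textbf{Powers of $u$.} Suppose that the hypothesis fails along a subsequence, for syllables $u^{-r}$ with $|r|\leq m/2$. By~\eqref{conv} we must have $|r|\to\infty$. Let $f(X)=X^r$, and denote divided differences by square brackets. For distinct points $\beta,\beta'$ of the unit circle we have $|f[\beta,\beta']|\leq|r|$, and if $\beta'/\beta=\e(\frac1m)$ then
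\begin{equation}\label{sine}
|f[\beta,\beta']|=\frac{|\sin(\pi r/m)|}{\sin(\pi/m)}\geq\frac{2|r|}\pi .
\end{equation}
Interpolating $f$ at the two eigenvalues of $Q_0$ gives $Q_0^r=b_0N+o(|r|)$, for a scalar $b_0$ with $|b_0|\geq2|r|/\pi$. We shall prove, along a further subsequence, that
\begin{equation}\label{goal}
Q^r=b\,(N\oplus0)+o(|r|),\qquad\text{with }|b/r|\text{ bounded away from }0 .
\end{equation}
Since $\|Q_0^r\|=|u^{-r}|\to\infty$, a suitable multiple of $Q^r$ will then be within $o(1)$ of $|u^{-r}|^{-1}(\varphi(u)^{-r}\oplus1)$, which is the desired contradiction.

Let $\Pi$ be the spectral projection of $Q$ for the eigenvalues tending to $\eta_\infty$. The other eigenvalues stay simple and isolated in the limit, so their projections are bounded, and $Q^r=Q^r\Pi+O(1)$. By~\eqref{conv}, $\Pi$ converges and $(Q-\beta_1)\Pi\to N\oplus0$. Outside the singular case we have
\[
Q^r\Pi=\beta_1^r\,\Pi+f[\beta_1,\beta_2]\,(Q-\beta_1)\Pi ,
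\]
and~\eqref{goal} follows from~\eqref{sine}.

In the singular case, Newton's interpolation formula has the additional term
\begin{equation}\label{third}
f[\beta_1,\beta_2,\beta_3]\,(\beta_3-\beta_1)(\beta_3-\beta_2)\,\Pi_3 ,
\end{equation}
where $\Pi_3$ is the spectral projection for $\beta_3$. Put $H(X)=(X-P)^{-1}v\psi(X-P)^{-1}$. The Sherman--Morrison formula reads
\[
(X-Q)^{-1}=(X-P)^{-1}+\frac{p(X)}{q(X)}H(X).
\]
Taking the residue at $\beta_3$, we get $\Pi_3=p(\beta_3)H(\beta_3)/q'(\beta_3)$. Hence
\[
(\beta_3-\beta_1)(\beta_3-\beta_2)\,\Pi_3=(1+o(1))\,(\beta_3-\alpha_3)\,p_0(\beta_3)H(\beta_3).
\]
For $j\geq3$, the $j$-th coordinates of $(\beta_3-P)^{-1}v$ and of $\psi(\beta_3-P)^{-1}$ are equal to $a_j/(\beta_3-\alpha_j)$, which tends to $0$. This is clear for $j>3$. For $j=3$ it holds because $a_3^2=O(\delta^3)$ by~\eqref{cluster}. Therefore $p_0(\beta_3)H(\beta_3)$ has the same limit as
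\[
\big(p_0(\eta_\infty)\,(\eta_\infty-P_0)^{-1}v_0\psi_0(\eta_\infty-P_0)^{-1}\big)\oplus0 .
\]
Apply the Sherman--Morrison formula to the limits of $P_0$ and $Q_0$, and compare the coefficients of $(X-\eta_\infty)^{-2}$. This shows that the limit is $N\oplus0$.

By~\eqref{cluster}, we have $(\beta_3-\alpha_3)/(\beta_3-\beta_2)\to\frac23$. So the term~\eqref{third} is equal to $\frac23(f[\beta_1,\beta_3]-f[\beta_1,\beta_2])(N\oplus0)+o(|r|)$, and the expansion in~\eqref{goal} holds with
\[
b=\tfrac13f[\beta_1,\beta_2]+\tfrac23f[\beta_1,\beta_3].
\]
We may assume that $|r|\delta\to\infty$ or that $r\delta$ converges. In the first case $f[\beta_1,\beta_3]=O(1/\delta)=o(|r|)$, and we conclude by~\eqref{sine}. In the second case $r/m\to0$, and
\[
\frac b{r\beta_1^{r-1}}\longrightarrow\frac13+\frac23\cdot\frac{e^{i\tau}-1}{i\tau}
\]
for some real $\tau$, the last fraction being read as $1$ if $\tau=0$. Since $\sin\tau/\tau\geq-1/\pi$, the real part of this limit is at least $\frac13-\frac2{3\pi}>0$. This proves~\eqref{goal}.
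\end{proof}

\begin{proof}[Proof of Theorem~\ref{ranks}]
Triples with $n\geq3$ and $m\geq7$ are hyperbolic. Suppose that a datum of rank $d$ has an injective Anosov projective representation. The corresponding representation of $W$ is an irreducible reflection representation over cyclotomic integers. Its kernel is central, and $c$ acts by the root of unity $\gamma^{nm}$. So the kernel has finite index in the center, and the image is discrete.

If the theorem failed, there would thus be a sequence of triples with $n\geq d$ and $m\to\infty$ having no such datum. We may assume that $n$ is constant or tends to infinity. Take $\alpha_1=1$ and $\alpha_2=\e(\frac1n)$. If $n$ is constant, complete these to a fixed subset of $\mu_n$ with $d$ elements. If $n\to\infty$, choose $\alpha_j\in\mu_n$ tending to $\e(\frac{j-2}{d-1})$, for $3\leq j\leq d$. Let $\gamma$ be a $d$-th root of $\e(\frac1k)\alpha_1\cdots\alpha_d$. Proposition~\ref{construct} now gives a contradiction.
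\end{proof}

\section{Classification}\label{sec:class}

We now prove Theorem~\ref{main}. The triple $(6,2,3)$ was treated in Example~\ref{euclid}, so we assume that the triple is hyperbolic. By Theorem~\ref{criterion}, we must decide whether there is a special datum with $\rho_{A,B}$ faithful. Since $T$ has trivial center, a faithful representation sends no nontrivial element to a scalar. In particular its rank is at least $2$.

All the data found below have rank at most $4$ and discrete image. The last sentence of Theorem~\ref{main} will therefore follow from Proposition~\ref{heis}.

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
For a special datum, $\zeta$ lies in $\mu_{nm}$ and has order $k$. This proves (1).

Suppose that (2) fails. There is then a sequence of distinct counterexamples, and $m\to\infty$ because $n<m$ and $k\leq nm$. As $k\mid nm$ and $n,m$ are coprime, there is a unique $\nu\in\Z/n\Z$ with $\e(\frac1k+\frac\nu n)\in\mu_m$. By Proposition~\ref{construct} with $\gamma=1$, we reach a contradiction if we find, along a subsequence, sets $A\subseteq\mu_n\setminus\{1\}$ of size $3$ or $4$ that have product $\e(\frac\nu n)$ and satisfy (a) and (b).

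Assume first that $n\to\infty$. We may suppose that $\e(\frac\nu n)$ has a limit $\omega$. Choose $\alpha$ on the unit circle with $\alpha\neq1$, $\alpha^2\neq\omega$ and $\alpha^3\neq\omega$. Take $\alpha_1\in\mu_n$ tending to $\alpha$, and put $\alpha_2=\alpha_1\e(\frac1n)$ and $\alpha_3=\e(\frac\nu n)/(\alpha_1\alpha_2)$. The limit of $\alpha_3$ differs from $1$ and from $\alpha$, as required.

Otherwise we may suppose that $n$ and $\nu$ are constant, and (b) is automatic. We need a set of three or four nonzero residues modulo $n$, two of them consecutive, with sum $\nu$. The sets $\{1,2,j\}$ with $3\leq j\leq n-1$ give every sum except $3$, $4$ and $5$. The remaining sums are obtained as follows.
\[
\begin{array}{|c|c|c|c|}
\hline
&\nu=3&\nu=4&\nu=5\\
\hline
n=5&\{1,3,4\}&\{2,3,4\}&\{1,2,3,4\}\\
n=6&\{2,3,4\}&\{2,3,5\}&\{2,4,5\}\\
n\geq7&\{2,3,n-2\}&\{2,3,n-1\}&\{3,4,n-2\}\\
\hline
\end{array}
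\]
This completes the proof.
\end{proof}

For many triples the Fuchsian representation is enough, and no exceptions have to be allowed. The following is immediate from Example~\ref{fuchs} and Proposition~\ref{heis}.

\begin{cor}[Representations of dimension four]\label{four}
Let $(k,n,m)$ be hyperbolic. Suppose that $\xi$ and $\eta=-\xi\e(\frac1{2k})$ satisfy
\[
\xi^n=\eta^m=-1,\qquad\xi\neq\e(\pm\tfrac1{2n}),\qquad\eta\neq\e(\pm\tfrac1{2m}).
\]
Then $W(k,n,m)$ is a discrete reflection subgroup of $\GL_4(\C)$.
\end{cor}

For example, for $W(35,5,7)$ one can take $\xi=\e(\frac7{10})$ and $\eta=\e(\frac3{14})$.

\subsection{Small values of $n$}

\begin{proof}[Proof of Theorem~\ref{main}(3) and (5)]
If $n=2$, a special datum has $A=\{-1\}$, so it has rank one. This proves (3).

Let $n=4$, so that $m$ is odd. If $k$ is odd, the product of the elements of $A\subseteq\{i,-1,-i\}$ must be $1$. Then $A=\{i,-i\}$, and $t^2$ acts as a scalar, so $\rho_{A,B}$ is not faithful. If $k\equiv2\pmod4$ and $k\mid4m$, then $-\e(\frac1k)\in\mu_m$. We may then apply Proposition~\ref{construct} to any infinite sequence of such triples, with $A=\{i,-1,-i\}$ and $\gamma=1$.
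\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(4)]
If $m/k$ is an odd integer greater than $1$, apply Corollary~\ref{four} with $\xi=-1$ and $\eta=\e(\frac1{2k})$.

Conversely, let $\rho=\rho_{A,B}$ be faithful, with $1\notin A\cup B$. Then $A=\{\e(\pm\frac13)\}$ and $B=\{\beta,\beta'\}$. As $\zeta=\beta\beta'$ has order $k$, we have $k\mid m$. No nontrivial power of $u$ acts as a scalar, so $\zeta'=\beta'/\beta$ has order $m$. If $m$ is even, $\zeta'$ is not a square in $\mu_m$, and neither is $\zeta=\zeta'\beta^2$. Hence $m/k$ is odd in all cases. It remains to exclude $k=m$.

Suppose that $k=m$. There are projections $\Pi,\Pi'$ of rank one such that
\[
\rho(s)=1+(\zeta-1)\Pi,\qquad\beta'\rho(u)=1+(\zeta'-1)\Pi' .
\]
The matrix $F(a,b)=(1+(a-1)\Pi)(1+(b-1)\Pi')$ has determinant $ab$ and trace $a+b+(a-1)(b-1)\tr(\Pi\Pi')$, and both are symmetric in $a$ and $b$. Now $F(\zeta,\zeta')$ is proportional to $\rho(su)$, and $su$ has order $3$ in $T$. Choose $1\leq i,j\leq m-1$ with $\zeta^i=\zeta'$ and $\zeta'^{\,j}=\zeta$. Then $\rho(s^iu^j)$ is proportional to $F(\zeta',\zeta)$, which has the same two distinct eigenvalues as $F(\zeta,\zeta')$. By faithfulness, $s^iu^j$ has order $3$ in $T$.

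We compare this with the Fuchsian representation. With $\theta=\pi/m$, we have
\[
\tr\big(\varphi(s)^i\varphi(u)^j\big)=2\cos i\theta\cos j\theta-K\sin i\theta\sin j\theta
\]
for a constant $K$. The value at $i=j=1$ is $-1$, so $K>0$. It follows that the trace is less than $-1$ unless $i=j\in\{1,m-1\}$. An element of order $3$ has trace $\pm1$. Hence $\zeta'=\zeta^{\pm1}$, that is, $\beta^2=1$ or $\beta'^2=1$. Since $1\notin B$, we get $B=\{-1,-\zeta\}$.

Now $S=\rho(s)$ and $S'=-\zeta\rho(u)$ are reflections with determinant $\zeta$, and $\tr(SS')=-\zeta\tr P^{-1}=\zeta$. For two reflections of $\C^2$ with determinant $\zeta$, expanding in terms of their projections gives
\[
SS'S-S'SS'=\big(\tr(SS')-\zeta\big)(S-S').
\]
So $\rho(sus)$ and $\rho(usu)$ are proportional, and $sus=usu$ in $T$. But the homomorphism $T\to\Z/m\Z$ with $s\mapsto1$, $t\mapsto0$, $u\mapsto-1$ sends these elements to $1$ and $-1$. This is a contradiction, as $m\geq4$.
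\end{proof}

When $n=4$ and $4\mid k$, a special datum of rank at least two has rank exactly two, and Corollary~\ref{four} covers only some of the triples with $k\mid4m$. For the others, Theorem~\ref{criterion} reduces the problem to the faithfulness of finitely many explicit two-dimensional representations of $T$ for each triple, which we have not decided. In part (2) of Theorem~\ref{main}, we know of no actual exception.

\begin{question}
Is $W(k,n,m)$ a complex reflection group whenever $n\geq5$ and $k$ divides $nm$?
\end{question}

\end{document}
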